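\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Pic}{\mathrm{Pic}}

\title[Hilbert-Speiser fields of composite exponent]{Totally real Hilbert-Speiser fields for groups of composite exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R33; Secondary 11R65}
\keywords{Normal integral basis, Hilbert-Speiser field, realizable class, Jacobi sum}

\begin{document}

\begin{abstract}
Let $K\neq\Q$ be a totally real number field and let $G$ be a finite abelian group of composite exponent $m$. We prove that some tame $G$-Galois extension of $K$ has no normal integral basis, except possibly when $m=4$, or $K=\Q(\sqrt5)$ and $m\in\{6,12\}$, or $K=\Q(\sqrt3)$ and $m\in\{8,16\}$. It follows that every totally real field other than $\Q$ has a tame cyclic extension of degree at most $8$ without a normal integral basis. The bound $8$ is best possible.
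\end{abstract}

\maketitle

\section{Introduction}

A Galois extension $L/K$ of number fields with group $G$ has a \emph{normal integral basis} if $\OO_L\simeq\OO_KG$ as an $\OO_KG$-module. For this it is necessary that $L/K$ be tame, and by the theorem of Hilbert and Speiser tameness is sufficient when $K=\Q$ and $G$ is abelian. For a finite abelian group $G$, one calls $K$ \emph{Hilbert-Speiser of type $G$} when tameness is sufficient for all Galois field extensions of $K$ with group $G$. We write $C_n$ for the cyclic group of order $n$.

Greither, Replogle, Rubin and Srivastav \cite{grrs} proved that each $K\neq\Q$ fails to be Hilbert-Speiser of type $C_p$ for suitable primes $p$, which depend on $K$. This leaves the problem of finding the Hilbert-Speiser fields of a given type, which is largely open; see \cite{fg} for an account. Most of the known results concern groups of prime order (for example \cite{carter}, \cite{herreng}, \cite{ich07}, \cite{gj}, \cite{ich10}, \cite{ich16} and \cite{fg}). The group $C_2\times C_2$ appears in \cite{bcgj}, and groups of exponent $p^k$ are treated in \cite{ich09} for the weaker property obtained by inverting $p$. Here we solve the problem for totally real fields and all groups of composite exponent, apart from five small exponents. No assumption is made on the degree of $K$, its ramification or its Galois closure.

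\begin{theorem}\label{main}
Let $G$ be a finite abelian group whose exponent $m$ is composite, and let $K\neq\Q$ be a totally real Hilbert-Speiser field of type $G$. Then one of the following holds:
\begin{enumerate}
\item $m=4$ and $K(\sqrt{-1})$ has class number $1$;
\item $m\in\{6,12\}$ and $K=\Q(\sqrt5)$;
\item $m\in\{8,16\}$ and $K=\Q(\sqrt3)$.
\end{enumerate}
In particular, for composite $m\notin\{4,6,8,12,16\}$ the only totally real Hilbert-Speiser field of type $G$ is $\Q$.
\end{theorem}

Thus a single group, such as $C_9$ or $C_{10}$, distinguishes $\Q$ from all other totally real fields.

\begin{remark}
Some exceptions are unavoidable: $\Q(\sqrt5)$ is Hilbert-Speiser of types $C_4$ and $C_6$ by Lemma \ref{golden}. We do not determine all the fields in case (1). Nor do we decide whether $\Q(\sqrt5)$ is Hilbert-Speiser of type $C_{12}$, or whether $\Q(\sqrt3)$ is Hilbert-Speiser of type $C_8$ or $C_{16}$.
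\end{remark}

For groups of prime order the situation is different, as the following examples show (see \cite[Remark 1]{ich07}, \cite{ich16} and \cite[\S5]{fg}).

\begin{theorem}[Ichimura]\label{ichimura}
The field $\Q(\sqrt5)$ is Hilbert-Speiser of types $C_5$ and $C_7$.
\end{theorem}

Together these results give a uniform and sharp version of the theorem of \cite{grrs} for totally real fields.

\begin{theorem}\label{eight}
Every totally real field $K\neq\Q$ has a tame cyclic extension of degree at most $8$ with no normal integral basis. The only such $K$ for which degree $8$ is needed is $\Q(\sqrt5)$.
\end{theorem}

\section{Realizable Classes}\label{realizable}

We use McCulloh's description of the realizable classes of an abelian group to write down a family of classes that must vanish over a Hilbert-Speiser field.

Let $K$ be a number field and put $\OO=\OO_K$. If $A$ is an order in a commutative semisimple $\Q$-algebra $E$ and $q$ is a prime number, we write $A_q=A\otimes\Z_q$. With $J(E)$ the group of finite id\`eles, we have
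\[
\Pic(A)=J(E)\Big/\Big(E^\times\prod_qA_q^\times\Big).
\]
An element of $(E\otimes\Q_q)^\times$ is regarded as an id\`ele with component $1$ away from $q$. A tame abelian extension $L/K$ with group $G$ has a normal integral basis precisely when the class of $\OO_L$ in $\Pic(\OO G)$ is trivial.

Let $K^c\subset\mathbb{C}$ be an algebraic closure of $K$, let $\Omega=\Gal(K^c/K)$, and let $\kappa$ be the cyclotomic character. For a character $\chi$ of $G$ and $s\in G$, define $\langle\chi,s\rangle\in[0,1)$ by $\chi(s)=\exp(2\pi i\langle\chi,s\rangle)$. We need the following special case of \cite[Theorem 6.17]{mcculloh}.

\begin{theorem}[McCulloh]\label{mcc}
Let $G$ be a finite abelian group and let $j\in J(KG)$. Suppose that there is a map $f:G\to J(K^c)$, with $\omega(f(s))=f(s^{\kappa(\omega)^{-1}})$ for all $\omega\in\Omega$, such that
\[
\prod_\chi\chi(j)^{n_\chi}=\prod_{s\in G}f(s)^{\sum_\chi n_\chi\langle\chi,s\rangle}
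\]
for all integers $n_\chi$ with $\prod_\chi\chi^{n_\chi}=1$. Then the class of $j$ in $\Pic(\OO G)$ is that of $\OO_L$ for some tame $G$-Galois field extension $L/K$.
\end{theorem}

Put $\zeta_d=\exp(2\pi i/d)$ and
\[
A_d=\OO\otimes_\Z\Z[\zeta_d],\qquad E_d=K\otimes_\Q\Q(\zeta_d).
\]
In general $E_d$ is not a field and $A_d$ is not a maximal order. For $t\in(\Z/d\Z)^\times$, let $\sigma_t$ be the $K$-automorphism of $E_d$ with $\zeta_d\mapsto\zeta_d^t$, and write $\bar x=\sigma_{-1}(x)$. For $d\mid n$, let $N_{n/d}$ be the norm from $E_n$ to $E_d$. Fix a generator $g$ of $C_n$. The maps $g\mapsto\zeta_d$ identify $KC_n$ with $\prod_{d\mid n}E_d$, and we list components in decreasing order of $d$. The involution $x\mapsto\bar x$ corresponds to $g\mapsto g^{-1}$.

For integers $a,b$ define
\[
\theta_d(a,b)=\sum_{t\in(\Z/d\Z)^\times}\left\lfloor\Big\{\frac{at}d\Big\}+\Big\{\frac{bt}d\Big\}\right\rfloor\sigma_t^{-1},
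\]
where $\{\cdot\}$ is the fractional part. These elements describe the factorization of Jacobi sums (see \cite{weil}). Note that $\theta_d(a,b)=0$ if $d\mid a$ or $d\mid b$. For $x\in J(E_n)$ set
\[
j_{a,b}(x)=\big(N_{n/d}(x)^{\theta_d(a,b)}\big)_{d\mid n}\in J(KC_n).
\]

\begin{lemma}\label{jacobi}
Let $K$ be Hilbert-Speiser of type $C_m$, let $n\mid m$, and put $\NN_n=E_n^\times\cdot N_{m/n}J(E_m)$. Then $j_{a,b}(x)$ is trivial in $\Pic(\OO C_n)$ for all $a,b\in\Z$ and all $x\in\NN_n$.
\end{lemma}

\begin{proof}
Suppose first that $n=m$. Let $\iota_t:E_n\to K^c$ be the $K$-algebra map with $\zeta_n\mapsto\zeta_n^t$, so that $\omega\iota_t=\iota_{\kappa(\omega)t}$. Define
\[
f_a(s)=\prod_{t\in(\Z/n\Z)^\times,\ g^{at}=s}\iota_{t^{-1}}(x),\qquad f=f_af_b/f_{a+b}.
\]
Then $f$ has the equivariance required in Theorem \ref{mcc}. Let $\chi$ be the character with $\chi(g)=\zeta_n$. From the definitions,
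\[
\chi^c(j_{a,b}(x))=\prod_t\iota_{t^{-1}}(x)^{\{act/n\}+\{bct/n\}-\{(a+b)ct/n\}}
\]
for every $c\in\Z$. Since $\langle\chi^c,g^{at}\rangle=\{act/n\}$, Theorem \ref{mcc} applies to $j_{a,b}(x)$, whose class is therefore trivial.

In general, the projection $KC_m\to KC_n$ sends $j_{a,b}(x')$ to $j_{a,b}(N_{m/n}x')$, and $j_{a,b}$ maps $E_n^\times$ into $(KC_n)^\times$.
\end{proof}

The restriction to $\NN_n$ is needed because a $C_n$-extension need not embed in a $C_m$-extension. The following elements of $\NN_n$ will suffice.

\begin{lemma}\label{norms}
Let $K$ be totally real and let $n\mid m$ with $n\geq3$. Then $\NN_n$ contains
\begin{enumerate}
\item $y/\bar y$ for every $y\in J(E_n)$;
\item $A_{n,q}^\times$ for every prime $q\nmid m/n$;
\item every $x\in(E_n\otimes\Q_2)^\times$ whose norm to $\Q_2$ lies in $2^{\Z}$, provided that $m$ is a power of $2$ and $E_n$ is a field.
\end{enumerate}
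\end{lemma}

\begin{proof}
The algebra $E_n$ is a product of copies of the CM field $K(\zeta_n)$, and $x\mapsto\bar x$ is complex conjugation on each of them. By class field theory, $x\in\NN_n$ if and only if each component of $x$ has trivial Artin symbol in $\Gal(K(\zeta_m)/K(\zeta_n))$. In (1), the symbols of $y$ and $\bar y$ are conjugate in the abelian group $\Gal(K(\zeta_m)/K)$, and so they agree. In (2), the extension is unramified above $q$. In (3), the symbol of $x$ acts on $\zeta_m$ as the symbol of its norm does, and $2$ is a norm from $\Q_2(\zeta_m)$.
\end{proof}

Finally, the Hilbert-Speiser property passes from $G\times H$ to $G$. Indeed, given a tame $G$-extension $L/K$, one can use cyclotomic fields of large prime conductors to find a tame $H$-extension $L'/K$ that is linearly disjoint from it. The trace to $L$ of a normal integral basis generator of $LL'/K$ is then one for $L/K$. Hence a Hilbert-Speiser field for a group of exponent $m$ is Hilbert-Speiser of type $C_{m'}$ whenever $m'\mid m$ and $\gcd(m',m/m')=1$.

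\section{The proof of Theorem \ref{main}}

From now on $K\neq\Q$ is totally real. We show that one of the classes $j_{a,b}(x)$ is non-trivial by comparing two of its components in a common finite quotient of the corresponding orders $A_d$. The global units are controlled by passing from $\varepsilon$ to $\varepsilon/\bar\varepsilon$. This use of complex conjugation goes back to Brinkhuis \cite{brinkhuis}. For $C_p$ it is used by Ichimura \cite{ich10} and, in combination with Milnor squares, by Greither and Johnston \cite{gj}.

We work in the orders $A_d$ and not in the maximal orders, because the $A_d$ contain no unexpected roots of unity. The proof of this uses a mean-square identity found in \cite{cassels}; see \cite[Chapter 7]{kitaoka} for related results on tensor products of lattices.

\begin{lemma}\label{unitary}
If $x\in A_n$ and $x\bar x=1$, then $x\in\pm\langle\zeta_n\rangle$.
\end{lemma}

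\begin{proof}
Put $M(x)=\mathrm{Tr}_{E_n/\Q}(x\bar x)/\dim_\Q E_n$. We show by induction on the number of primes dividing $n$ that $M(x)\geq1$ for non-zero $x\in A_n$, with equality only if $x\in\pm\langle\zeta_n\rangle$. For $n=1$ this follows from the inequality between the arithmetic and geometric means.

Let $n=n'p^k$ with $p\nmid n'$ and $k\geq1$. Then $A_n$ is the orthogonal sum of the submodules $\zeta_{p^k}^hA_{n'p}$ with $0\leq h<p^{k-1}$, so we may assume that $k=1$. For $x=\sum_{h=0}^{p-1}a_h\zeta_p^h$ with $a_h\in A_{n'}$, we have
\[
(p-1)M(x)=\sum_{h<l}M(a_h-a_l).
\]
If $x\neq0$, the $a_h$ are not all equal, so at least $p-1$ of the differences are non-zero and $M(x)\geq1$. Equality forces all but one of the $a_h$ to coincide. Then $x=a\zeta_p^h$ with $a\in A_{n'}$ and $M(a)=1$.
\end{proof}

\begin{lemma}\label{key}
Let $q$ be prime and let $j=(j_d)\in\prod_{d\mid n}A_{d,q}^\times$ be trivial in $\Pic(\OO C_n)$. Then there exist $\rho_d\in\pm\langle\zeta_d\rangle$ such that
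\[
(\rho_d\,j_d/\bar j_d)_{d\mid n}\in(\OO_qC_n)^\times.
\]
\end{lemma}

\begin{proof}
Write $j=\varepsilon u$ with $\varepsilon\in(KC_n)^\times$ and $u\in\prod_\ell(\OO_\ell C_n)^\times$. Each $\varepsilon_d$ is a unit of $A_d$ at every prime, and so lies in $A_d^\times$. By Lemma \ref{unitary} we may take $\rho_d=\bar\varepsilon_d/\varepsilon_d$; the displayed element is then $u_q/\bar u_q$.
\end{proof}

One more observation will be used for quadratic fields.

\begin{lemma}\label{residue}
Let $(n,q)=(3,3)$ or $(4,2)$. Suppose that $K$ is quadratic and ramified at $q$, and that the prime above $q$ is inert in $E_n/K$. Let $w\in(E_n\otimes\Q_q)^\times$ have order $q^2-1$. If $w$ is trivial in $\Pic(A_n)$, then $E_n$ contains a root of unity of order $q+1$.
\end{lemma}

\begin{proof}
Write $w=\varepsilon u$ with $\varepsilon\in E_n^\times$ and $u\in\prod_\ell A_{n,\ell}^\times$. Then $\varepsilon$ is a unit of the CM field $E_n$, so $\varepsilon/\bar\varepsilon$ is a root of unity. The ring $A_{n,q}$ has residue field $\F_q$, while conjugation acts as the $q$th power on the residue field $\F_{q^2}$ of $E_n$. So $\varepsilon/\bar\varepsilon$ has the same residue as $w^{1-q}$, and this has order $q+1$.
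\end{proof}

We now distinguish four cases. In each of them $K$ is assumed to be Hilbert-Speiser of type $C_m$. When we write $K=\Q(\sqrt d)$, the integer $d$ is squarefree.

\subsection{The case $m=p^k$ with $p$ odd and $k\geq2$}

\begin{lemma}\label{square}
This case does not occur.
\end{lemma}

\begin{proof}
Take $n=p^2$ and $c\in\OO$. Put $y=1+c(\zeta_n-1)\in A_{n,p}^\times$ and $x=y/\bar y$. By Lemmas \ref{jacobi} and \ref{norms}, the id\`ele
\[
j_{1,p}(x)=(x^\theta,1,1),\qquad\theta=\theta_n(1,p),
\]
has trivial class. Let $B=(\OO/p\OO)[T]/(T^2)$. Since $p\geq3$, there are $\OO$-algebra maps $A_{n,p}\to B$ and $A_{p,p}\to B$ sending $\zeta_n$ and $\zeta_p$, respectively, to $1+T$. They induce the same map on $\OO_pC_n$. As $x/\bar x=x^2$, Lemma \ref{key} shows that the image of $x^{2\theta}$ in $B$ lies in $\pm(1+\F_pT)$.

The automorphism $\sigma_t$ acts on $B$ by $T\mapsto tT$. For $t=r+ps$ with $1\leq r<p$ and $0\leq s<p$, the coefficient of $\sigma_t^{-1}$ in $\theta$ is $1$ if $s\geq p-r$ and $0$ otherwise. So $\theta$ acts on $B^\times$ as $\sum_{r=1}^{p-1}r\sigma_r^{-1}$, which is inversion on $1+TB$. Now $x$ maps to $1+2cT$, and hence $x^{2\theta}$ maps to $1-4cT$. Since $c$ is arbitrary, we obtain $\OO/p\OO=\F_p$, contrary to $K\neq\Q$.
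\end{proof}

\subsection{The case $m=pq$ or $m=2^kq$}

Let $q$ be a prime. We assume either that $m=pq$ for an odd prime $p\neq q$, in which case we put $r=p$, or that $q$ is odd and $m=2^kq$ with $k\geq2$, in which case we put $r=4$.

\begin{lemma}\label{twoprimes}
We have $(r,q)=(3,2)$ or $(4,3)$, and $K$ is a quadratic field in which $q$ is inert.
\end{lemma}

\begin{proof}
Take $n=rq$ and $\Delta=(\Z/r\Z)^\times$. Sums over $\Delta$ run over representatives $0<t<r$. For an $\F_q$-algebra $R$ put $B(R)=R[X]/(\Phi_r(X))$, where $\Phi_r$ is the cyclotomic polynomial, and let $\sigma_t$ act by $X\mapsto X^t$.

Let $R$ be a quotient of $\OO/q\OO$. Since $\Phi_n\equiv\Phi_r^{q-1}\pmod q$, there are surjections $A_{n,q}\to B(R)$ and $A_{r,q}\to B(R)$ sending $\zeta_n$ and $\zeta_r$, respectively, to $X$. They induce the same map on $\OO_qC_n$, and they are surjective on units because the rings are semilocal. For $0<t<r$, exactly $\lfloor qt/r\rfloor$ of the integers $0<s<q$ satisfy $t/r+s/q\geq1$. Hence $(1-\sigma_{-1})\theta_n(q,r)$ acts on $B(R)^\times$ as
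\[
\xi=\sum_{t\in\Delta}\Big(2\Big\lfloor\frac{qt}r\Big\rfloor-q+1\Big)\sigma_t^{-1}=(q-\sigma_q)\beta,
\]
where $\beta=\sum_{t\in\Delta}(2t/r-1)\sigma_t^{-1}\in\Q\Delta$. For $x\in A_{n,q}^\times$, the id\`ele $j_{q,r}(x)$ has trivial class by Lemmas \ref{jacobi} and \ref{norms}, and its component in $E_r$ is $1$. So Lemma \ref{key} gives
\begin{equation}\label{cond}
y^\xi\in\pm\langle X\rangle\quad\text{for all }y\in B(R)^\times.
\end{equation}

We shall also use the isomorphism of $\Z\Delta$-modules
\begin{equation}\label{cyclic}
B(\F_{q^f})^\times\simeq\Z\Delta/(q^f-\sigma_q^f).
\end{equation}
This holds because $\Delta$ permutes the field factors of $B(\F_{q^f})$ transitively, and the stabilizer of a factor is its Galois group over $\F_{q^f}$, with Frobenius $\sigma_q^f$. Note that $q-\sigma_q$ is invertible in $\Q\Delta$.

Suppose that $K$ has two distinct primes above $q$, and let $R$ be the product of their residue fields. Since $\beta\notin\Z\Delta$, it follows from \eqref{cyclic} that there is $y\in B(\F_q)^\times$ with $y^\xi\neq1$. Then $(y,1)\in B(R)^\times$ violates \eqref{cond}.

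Suppose next that $q$ ramifies in $K$. We may then take $R=\F[\epsilon]$ with $\F$ a finite field and $\epsilon^2=0$. We have $(1+\epsilon X)^\xi=1+\epsilon\,\xi(X)$, where $\xi$ acts additively on the right, so \eqref{cond} gives $\xi(X)=0$. The coefficient of $\sigma_1$ in $\xi$ is $-h$, where
\[
h=q-1-2\lfloor q/r\rfloor,\qquad 0<h<q.
\]
If $r=p$, the $X^t$ with $t\in\Delta$ form a basis of $B(\F)$, and so $\xi(X)\neq0$. If $r=4$, then $\xi(X)=-2hX\neq0$. Either way we have a contradiction.

Therefore $\OO/q\OO=\F_{q^f}$ with $f=[K:\Q]\geq2$, and we take $R=\F_{q^f}$. If $r=4$, then $y^\xi=(\bar y/y)^h$ with $h\leq(q+1)/2$, and the elements $\bar y/y$ form a cyclic group of order $q^f\pm1$. By \eqref{cond} we get $q^f-1\leq4h\leq2(q+1)$, so $q=3$ and $f=2$.

Now let $r=p$. Put $e=(2-\sigma_2)\beta=\sum_te(t)\sigma_t^{-1}$, so that $e(t)=-1$ for $t<p/2$ and $e(t)=1$ for $t>p/2$. Since $2(2-\sigma_2)$ annihilates $\pm\langle X\rangle$, we see from \eqref{cond} and \eqref{cyclic} that
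\[
2(q-\sigma_q)e=(q^f-\sigma_q^f)z\quad\text{with }0\neq z\in\Z\Delta.
\]
Let $\|z\|$ be the largest absolute value of a coefficient of $z$. Then $(q^f-1)\|z\|\leq2(q+1)$, so $f=2$ and $q\in\{2,3\}$.

For these $q$, the element $(q-1)(2-\sigma_2)$ annihilates $\pm\langle X\rangle$. The same argument then gives $(q-1)e=(q+\sigma_q)z$ for a new element $z=\sum_tz(t)\sigma_t^{-1}$ of $\Z\Delta$. In other words,
\[
qz(t)+z(qt)=(q-1)e(t)\quad\text{for all }t\in\Delta.
\]
This implies that $\|z\|\leq1$, and reduction modulo $q$ shows that no coefficient of $z$ vanishes. Hence $z(qt)=-z(t)$ and $z=e$. Taking $t=1$ gives $(p,q)=(3,2)$ or $(5,3)$, and taking $t=2$ excludes the second pair.
\end{proof}

\subsection{The case $m=2^k$ with $k\geq3$}

We write $i=\zeta_4=\zeta_8^2$, so that $E_4=K(i)$, and let $\mathbf{N}$ denote the norm to $\Q_2$. We identify $A_8/2A_8$ with $(\OO/2\OO)C_4$ by $\zeta_8\mapsto g$. The images of an element of $\OO_2C_8$ in $A_{8,2}$ and in $\OO_2C_4$ then agree modulo $2$.

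We have $\theta_8(1,2)=\sigma_{-1}(1+\sigma_5)$ and $\theta_4(1,2)=\sigma_{-1}$. Thus $j_{1,2}(x)=(z,z,1,1)$ with $z=N_{8/4}(\bar x)$, and Lemma \ref{jacobi} shows that
\begin{equation}\label{zz}
(z,z,1,1)\text{ is trivial in }\Pic(\OO C_8)\text{ for all }z\in\NN_4.
\end{equation}

\begin{lemma}\label{threeseven}
We have $K=\Q(\sqrt3)$ or $K=\Q(\sqrt7)$.
\end{lemma}

\begin{proof}
Let $U=A_{4,2}^\times$. Since $(i-1)^2\equiv0\pmod2$, the map
\[
\delta:U\longrightarrow\OO/2\OO,\qquad a+bi\longmapsto b/(a+b),
\]
is a homomorphism. It is surjective because $\delta(1+c(i-1))=c$. We claim that $\delta(z)\in\F_2$ whenever $\mathbf{N}z=1$.

Let $z=a+bi$ be such an element, and put
\[
v=z/\bar z=1+2bi/\bar z=1+2(h_0+h_1i)\quad\text{with }h_0,h_1\in\OO_2.
\]
Then $h_0+h_1\equiv\delta(z)\pmod 2$. By Lemma \ref{norms}, \eqref{zz} and Lemma \ref{key}, some $(\rho_8v,\rho_4v,\rho_2,\rho_1)$ lies in $(\OO_2C_8)^\times$. Now
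\[
(v,1,1)=1+(h_0+h_1g)(1-g^2)
\]
is a unit of $\OO_2C_4$. So the element $\rho=(\rho_4,\rho_2,\rho_1)$ of $\Q C_4$ is a unit of $\Z_2C_4$. Reducing modulo $2$, we find that $1+(h_0+h_1g)(1-g^2)\equiv\rho_8\rho^{-1}$ has coefficients in $\F_2$. This proves the claim.

Hence $\delta$ induces a surjection $\delta':\mathbf{N}U\to(\OO/2\OO)/\F_2$. As $\mathbf{N}U$ is a closed subgroup of $1+4\Z_2\simeq\Z_2$, the target is cyclic, and so $K=\Q(\sqrt d)$ is quadratic.

If $d\equiv1\pmod4$, let $c=(1+\sqrt d)/2$. Then $\delta(1+2ci)=0$ and $\mathbf{N}(1+2ci)\equiv1+4\mathrm{Tr}_{K/\Q}(c^2)\equiv5\pmod8$. This norm generates $1+4\Z_2$ topologically, so $\delta'=0$, a contradiction. If $d$ is even, note that $\delta(1+2i)=0$ and $\mathbf{N}(1+2i)=25$, so $\delta'$ vanishes on $1+8\Z_2$. But $\mathbf{N}(1+i\sqrt d)=(1+d)^2$ lies in this group and $\delta(1+i\sqrt d)\notin\F_2$. We conclude that $d\equiv3\pmod4$.

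By \eqref{zz}, every element of $\NN_4$ is trivial in $\Pic(A_4)$. If $d\equiv3\pmod8$, Lemma \ref{residue} applies, since an element of order $3$ has norm $1$. So $\sqrt{-3}\in K(i)$ and $d=3$. If $d\equiv7\pmod8$, then $K(i)$ has two primes above $2$, each with completion $\Q_2(i)$. The id\`ele with component $1-i$ at one of them and $1$ elsewhere lies in $\NN_4$, so that prime is principal. Taking norms, we find an integer of norm $2$ in $\Q(\sqrt{-d})$, whence $d=7$.
\end{proof}

\begin{lemma}\label{twopower}
We have $K=\Q(\sqrt3)$ and $k\leq4$.
\end{lemma}

\begin{proof}
Suppose that $K=\Q(\sqrt7)$. The completion $K\otimes\Q_2$ is isomorphic to $\Q_2(i)$ and has uniformizer $\pi=1+\sqrt7$. The fundamental unit $8+3\sqrt7$ is not $1$ modulo $2$, and its square is $-1$ modulo $16$. Hence
\begin{equation}\label{units}
\eta\in\OO^\times,\ \eta\equiv1\ (\mathrm{mod}\ 2)\quad\Longrightarrow\quad\eta\equiv\pm1\ (\mathrm{mod}\ 16).
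\end{equation}

We have $j_{1,4}(x)=(x^{\sigma_5(1+\sigma_3)},1,1,1)$, and $1+\sigma_3$ is the norm from $E_8$ to $E'=K(\sqrt{-2})$. This extension is split at $2$. By Lemmas \ref{jacobi} and \ref{norms}, $(z,1,1,1)$ therefore has trivial class for every $z\in(E'\otimes\Q_2)^\times$ of norm $1$ over $\Q_2$. The norms of $1+\pi\sqrt{-2}$ and of $3$ are $177$ and $81$, and $81$ generates $1+16\Z_2$ topologically. So we may take $z=3^s(1+\pi\sqrt{-2})$ for some $s\in\Z_2$. Triviality of the class yields $\varepsilon\in A_8^\times$ and $\eta\in(\OO C_4)^\times$ such that
\begin{equation}\label{seven}
1+\pi(g+g^3)=\varepsilon\eta\quad\text{in }(\OO/2\OO)C_4.
\end{equation}

By Lemma \ref{unitary}, $\eta/\bar\eta=(i^l,1,1)$ for some $l$. This lies in $\OO C_4$, so it equals $1$ or $g^2$. The left side of \eqref{seven} is fixed by conjugation, and so $\varepsilon/\bar\varepsilon$ is an even power of $\zeta_8$. After multiplying $\varepsilon$ and $\eta$ by powers of $\zeta_8$ and $g$, we may thus assume that both are fixed by conjugation. This changes $\varepsilon\eta$ by a power of $g$ that is fixed by conjugation, which we absorb into $\eta$.

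On the conjugation-invariant units of $(\OO/2\OO)C_4$ there is a homomorphism
\[
\lambda:\ a_0+a_1(g+g^3)+a_2g^2\longmapsto a_1/(a_0+a_2)\in\OO/2\OO.
\]
Write $\eta=a_0+a_1(g+g^3)+a_2g^2$ with coefficients in $\OO$. The units $a_0+a_2\pm2a_1$ are congruent modulo $4$, and hence modulo $16$ by \eqref{units}. So $\lambda(\eta)=0$. Writing $\varepsilon=a+b\sqrt2$ with $a,b\in\OO$, we deduce from \eqref{seven} that $b/a\equiv\pi\pmod2$. The unit $a^2-2b^2$ is $1$ modulo $2$, so it is a square in $K\otimes\Q_2$ by \eqref{units}. Thus $1-2(b/a)^2$ is a square of the form $1+4w$ with $w\in\OO_2^\times$. But $1+4w=(1+2y)^2$ implies that $y$ is integral and $w=y+y^2\equiv0\pmod\pi$. This contradiction shows that $K=\Q(\sqrt3)$.

Suppose that $k\geq5$. Then $E_{32}=\Q(\zeta_{96})$, which has relative class number $9$, whereas $\Q(\zeta_{32})$ has class number $1$ (see the tables in \cite{wash}). The index of $\NN_{32}$ in $J(E_{32})$ is a power of $2$. So by Lemma \ref{jacobi} the $3$-part of the class group of $E_{32}$ is annihilated by
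\[
\theta_{32}(1,1)+\theta_{32}(1,2)=(3-\sigma_3)\sum_t\{t/32\}\sigma_t^{-1}.
\]
An odd character $\psi$ modulo $32$ maps this element to $(3-\psi(3))B_{1,\psi^{-1}}$. The first factor is a unit at every prime above $3$. So is the second, since the numbers $B_{1,\psi^{-1}}$ are $3$-integral and, by the class number formula for $\Q(\zeta_{32})$, their product is a power of $2$ up to sign. Hence the element acts invertibly on the minus part of the $3$-class group. As that group has order $9$, we have a contradiction.
\end{proof}

\subsection{The case $m=4$, $6$ or $12$}

For $n=3$ or $4$ we have $\theta_n(1,1)=\sigma_{-1}$. So if $K$ is Hilbert-Speiser of type $C_n$, then $\Pic(A_n)=0$ by Lemma \ref{jacobi}, and in particular $K(\zeta_n)$ has class number $1$. This is all that we need when $m=4$.

\begin{lemma}\label{sixtwelve}
If $m=6$ or $12$, then $K=\Q(\sqrt5)$.
\end{lemma}

\begin{proof}
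Let $m=6$. By Lemma \ref{twoprimes}, $K=\Q(\sqrt d)$ with $d\equiv5\pmod8$. Let $D\equiv7\pmod8$ be the squarefree part of $3d$. Then $2$ splits in the subfield $\Q(\sqrt{-D})$ of $E_3$; let $\mathfrak p$ be a prime above it. Since $\Pic(A_3)=0$, the ideal $\mathfrak p$ becomes principal in $E_3$, and taking norms shows that $\mathfrak p^2$ is principal. Hence $16=u^2+Dv^2$ with $u,v\in\Z$ and $v\neq0$. So $D\in\{7,15\}$ and $d\in\{21,5\}$. Lemma \ref{residue} excludes $d=21$, because $i\notin\Q(\sqrt{-3},\sqrt{-7})$.

Let $m=12$. Now $K=\Q(\sqrt d)$ with $d\equiv2\pmod3$, and $\Pic(A_4)=0$. The same argument, applied to a prime of $\Q(\sqrt{-d})$ above $3$, gives $36=u^2+dv^2$ with $v\neq0$. So $d\in\{2,5,11,35\}$, and Lemma \ref{residue} excludes $11$ and $35$.

It remains to exclude $d=2$. Take $n=12$ and $x=1+\sqrt2\,\zeta_3(1-i)\in A_{12,2}^\times$, and let $j=j_{4,3}(x)$. Then
\[
j_{12}=x^{\sigma_7+\sigma_{11}},\qquad j_6=x^{1+\sigma_7}\equiv1+2\sqrt2\,\zeta_3\ (\mathrm{mod}\ 4),\qquad j_3=1.
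\]
Since $\sigma_7$ acts trivially on $A_{12}/2A_{12}$, we obtain
\[
j_{12}/\bar j_{12}=x^{(\sigma_7-1)(1+\sigma_5)}\equiv1\ (\mathrm{mod}\ 2),\qquad j_6/\bar j_6\equiv1+2\sqrt2\ (\mathrm{mod}\ 4).
\]
The components with indices $12$, $6$ and $3$ come from the direct factor $A_{3,2}C_4$ of $\OO_2C_{12}$. The identification may conjugate $\zeta_3$ or $i$ in a component, but this does not affect the last two congruences. If $w\in A_{3,2}C_4$ takes the values $w_{12},w_6,w_3$ when a generator of $C_4$ is sent to $i,-1,1$, then
\[
w_{12}\equiv w_3+\frac{w_6-w_3}2\,(1-i)\pmod2.
\]
So Lemma \ref{key} gives
\[
\rho_{12}\equiv\rho_3+\Big(\frac{\rho_6-\rho_3}2+\rho_6\sqrt2\Big)(1-i)\pmod2.
\]
Comparing coefficients of $\sqrt2$ in $A_{12}=\Z[\zeta_{12}]\oplus\sqrt2\,\Z[\zeta_{12}]$, we find that $2$ divides $1-i$, which is false.
\end{proof}

In the opposite direction we have the following.

\begin{lemma}\label{golden}
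If $K=\Q(\sqrt5)$, then $\Pic(\OO C_n)=0$ for $n=2,3,4,6$.
\end{lemma}

\begin{proof}
Let $\varphi=(1+\sqrt5)/2$. The rings $\OO$, $A_3$ and $A_4$ are maximal orders of class number $1$. Each $\OO C_n$ is a fiber product $\Lambda_1\times_B\Lambda_2$ with $B$ finite, namely
\begin{align*}
\OO C_2&=\OO\times_{\F_4}\OO, & \OO C_3&=A_3\times_{\F_9}\OO,\\
\OO C_4&=A_4\times_{\F_4C_2}\OO C_2, & \OO C_6&=\OO C_3\times_{\F_4C_3}\OO C_3.
\end{align*}
By the Mayer-Vietoris sequence \cite[Theorem 42.13]{cr}, applied to these in turn, it suffices to show that $\Lambda_2^\times\to B^\times$ is surjective.

The unit $\varphi$ generates both $\F_4^\times$ and $\F_9^\times$. The group $(\F_4C_2)^\times$ is generated by $\varphi$, $g$ and $1+\varphi(1-g)$, and the last of these is a unit of $\OO C_2$ because $1+2\varphi=\varphi^3$. Finally, $\OO C_3$ contains the units $\varphi$, $g$ and $1+\frac13(\varphi^8-1)(1+g+g^2)$. Their images in $\F_4C_3\simeq\F_4^3$ are $(\varphi,\varphi,\varphi)$, $(1,\varphi,\varphi^2)$ and $(\varphi^2,1,1)$, and these generate the unit group.
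\end{proof}

\subsection{The proofs of Theorems \ref{main} and \ref{eight}}

\begin{proof}[Proof of Theorem \ref{main}]
By the end of Section \ref{realizable}, $K$ is Hilbert-Speiser of type $C_{m'}$ for every divisor $m'$ of $m$ that is prime to $m/m'$. By Lemmas \ref{square} and \ref{twoprimes}, the odd part of $m$ is therefore $1$ or a prime $p$.

If $m$ is a power of $2$, then either $m=4$ and (1) holds, or Lemma \ref{twopower} gives (3). Otherwise $m=2^kp$ with $k\geq1$, and Lemma \ref{twoprimes} shows that $p=3$. If $k\geq3$, then $3$ is inert in $K$ by Lemma \ref{twoprimes}, while $K=\Q(\sqrt3)$ by Lemma \ref{twopower}; this is impossible. So $m=6$ or $12$, and Lemma \ref{sixtwelve} gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{eight}]
By Theorem \ref{main}, a totally real field other than $\Q$ and $\Q(\sqrt5)$ is not Hilbert-Speiser of type $C_6$, and $\Q(\sqrt5)$ is not Hilbert-Speiser of type $C_8$. By Lemma \ref{golden} and Theorem \ref{ichimura}, every tame cyclic extension of $\Q(\sqrt5)$ of degree at most $7$ has a normal integral basis.
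\end{proof}

\begin{thebibliography}{BCGJ11}

\bibitem[Bri87]{brinkhuis}
Jan Brinkhuis, \emph{Normal integral bases and complex conjugation}, J. Reine Angew. Math. \textbf{375/376} (1987), 157--166.

\bibitem[BCGJ11]{bcgj}
Nigel~P. Byott, James~E. Carter, Cornelius Greither, and Henri Johnston, \emph{On the restricted Hilbert-Speiser and Leopoldt properties}, Illinois J. Math. \textbf{55} (2011), 623--639.

\bibitem[Car03]{carter}
James~E. Carter, \emph{Normal integral bases in quadratic and cyclic cubic extensions of quadratic fields}, Arch. Math. (Basel) \textbf{81} (2003), 266--271; erratum, ibid. \textbf{83} (2004), no.~6, vi--vii.

\bibitem[Cas69]{cassels}
J.~W.~S. Cassels, \emph{On a conjecture of R. M. Robinson about sums of roots of unity}, J. Reine Angew. Math. \textbf{238} (1969), 112--131.

\bibitem[CR87]{cr}
Charles~W. Curtis and Irving Reiner, \emph{Methods of representation theory. Vol. II}, John Wiley \& Sons, New York, 1987.

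\bibitem[FG18]{fg}
Fabio Ferri and Cornelius Greither, \emph{Tame Galois module structure revisited}, arXiv:1805.12588.

\bibitem[GJ09]{gj}
Cornelius Greither and Henri Johnston, \emph{On totally real Hilbert-Speiser fields of type $C_p$}, Acta Arith. \textbf{138} (2009), 329--336.

\bibitem[GRRS99]{grrs}
Cornelius Greither, Daniel~R. Replogle, Karl Rubin, and Anupam Srivastav, \emph{Swan modules and Hilbert-Speiser number fields}, J. Number Theory \textbf{79} (1999), 164--173.

\bibitem[Her05]{herreng}
Thomas Herreng, \emph{Sur les corps de Hilbert-Speiser}, J. Th\'eor. Nombres Bordeaux \textbf{17} (2005), 767--778.

\bibitem[Ich07]{ich07}
Humio Ichimura, \emph{Note on Hilbert-Speiser number fields at a prime $p$}, Yokohama Math. J. \textbf{54} (2007), 45--53.

\bibitem[Ich09]{ich09}
Humio Ichimura, \emph{Hilbert-Speiser number fields and Stickelberger ideals}, J. Th\'eor. Nombres Bordeaux \textbf{21} (2009), 589--607.

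\bibitem[Ich10]{ich10}
Humio Ichimura, \emph{Hilbert-Speiser number fields and the complex conjugation}, J. Math. Soc. Japan \textbf{62} (2010), 83--94.

\bibitem[Ich16]{ich16}
Humio Ichimura, \emph{Real abelian fields satisfying the Hilbert-Speiser condition for some small primes $p$}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{92} (2016), 19--22.

\bibitem[Kit93]{kitaoka}
Yoshiyuki Kitaoka, \emph{Arithmetic of quadratic forms}, Cambridge Tracts in Mathematics, vol.~106, Cambridge University Press, 1993.

\bibitem[McC87]{mcculloh}
Leon~R. McCulloh, \emph{Galois module structure of abelian extensions}, J. Reine Angew. Math. \textbf{375/376} (1987), 259--306.

\bibitem[Was97]{wash}
Lawrence~C. Washington, \emph{Introduction to cyclotomic fields}, second ed., Graduate Texts in Mathematics, vol.~83, Springer-Verlag, New York, 1997.

\bibitem[Wei52]{weil}
Andr\'e Weil, \emph{Jacobi sums as ``Gr\"ossencharaktere''}, Trans. Amer. Math. Soc. \textbf{73} (1952), 487--495.

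\end{thebibliography}

\end{document}
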